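\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,bm}

\begin{document}

\title{Incoherent writing and stabilization of arbitrary spin states in exciton-polariton condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states of a two-component exciton-polariton condensate can be produced by a non-resonant, spin-polarized pump. Homogeneous steady states cover at most half of the Poincar\'e sphere. A modulated pump removes this restriction. For the full two-dimensional open-dissipative mean-field model in a periodic cell, we prove that a non-negative pump can convert any nonzero spinor wave function exactly into any other. Moreover, every such wave function lies on an exponentially stable cycle of a suitable time-periodic pump. These pumps need no feedback and no knowledge of the initial condition. For each target they form a sequence whose basins of attraction eventually contain every nonzero initial state, while a topological obstruction prevents any single pump from attracting them all. Any spin texture can be written at low density with a peak pump arbitrarily close to the condensation threshold.
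\end{abstract}

\maketitle

\section{Introduction}

The pseudo-spin of an exciton-polariton condensate can be read directly from the polarization of its emission, which makes it a natural carrier of optical information \cite{Carusotto13}. Resonant pulses can move it over the whole Poincar\'e sphere, because they imprint both amplitude and phase \cite{Colas15}. A non-resonant pump has much less access to the condensate. It feeds two spin-polarized reservoirs \cite{Wouters07,Kammann12}, carries no phase, cannot remove particles, and produces gain and blueshift in a fixed ratio.

Li, Liew, Egorov, and Ostrovskaya showed numerically that such a pump can nevertheless switch between phase-locked states and create particular spin textures \cite{Li15}. Later experiments demonstrated spin bistability \cite{Ohadi15}, polarization selection by the pump and by the trap shape \cite{Gnusov20}, and spin precession in a rotating trap \cite{Gnusov24}. A binary polarization memory switched by non-resonant pulses has recently been proposed \cite{Osipov26}. For two coupled lasers, any amplitude ratio and phase difference can be made stationary if the detuning is also adjustable \cite{Kominis17}. These schemes concern a few modes or particular families of states. General controllability results are available for conservative Schr\"odinger equations driven by a real potential of either sign \cite{Beauchard10,Duca21}. They include approximate control on tori and global exact control on the circle \cite{Nersesyan26}. In those results the control is designed for a known initial state.

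In this work we show that, in the model of Ref.~\cite{Li15}, the incoherent pump controls the entire spinor field, and that it can turn any chosen field into a stroboscopic attractor. The protocol first erases the existing state with weak moving pump gratings, and then writes the target by running a similar construction backwards in time. Three ingredients are borrowed: resonant averaging of a weak drive \cite{Chambrion12}, local control by linearization \cite{Beauchard10}, and the use of non-unitary evolution to forget an input, familiar from two-mode optics \cite{Doppler16}. All results are analytical. We neither truncate the modes nor eliminate the reservoir.

\section{The Model}\label{sec:model}

We write the dimensionless equations of Ref.~\cite{Li15} for $\psi=(\psi_+,\psi_-)$ and $n=(n_+,n_-)$ as
\begin{align}
i\partial_t\psi&=\left[H_0+K(\psi)+\kappa n-\tfrac{i}{2}\gamma_c\right]\psi,\label{gp}\\
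\partial_t n_\sigma&=P_\sigma-(\gamma_R+R|\psi_\sigma|^2)n_\sigma .\label{res}
\end{align}
Here $H_0=-\nabla^2/2+J\sigma_x$ and $\kappa=g_R+iR/2$. The reservoir $n$ and the interaction $K_\sigma=u_a|\psi_\sigma|^2+u_b|\psi_{-\sigma}|^2$ act as diagonal matrices. We assume only that
\[
\gamma_c,\ \gamma_R,\ R,\ g_R,\ J>0,\qquad u_a>|u_b|,
\]
which covers the parameters of Ref.~\cite{Li15}. Negative $J$ reduces to this case by $\psi_-\to-\psi_-$. The threshold values are $n_{th}=\gamma_c/R$ and $P_{th}=\gamma_Rn_{th}$.

The fields are periodic in a rectangle of arbitrary size $L_x\times L_y$. We use the Sobolev norm $\|\cdot\|$ of $H^4$, defined with Fourier weights. It is preserved by $e^{-iH_0t}$, bounds the maximum norm, and satisfies $\|fg\|\le C\|f\|\|g\|$. A \emph{state} is a pair $X=(\psi,n)$ with $n\ge0$ and $\|X\|=\|\psi\|+\|n\|<\infty$. It is \emph{populated} if $\psi\not\equiv0$. A \emph{target} is a populated state with $n_\pm>0$ everywhere. Its wave function may contain vortices, domain walls, or empty regions. We write $e^{i\phi}X=(e^{i\phi}\psi,n)$ and compare states up to the global phase by
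\[
d(X,X')=\min_\phi\|X-e^{i\phi}X'\|.
\]

A \emph{pump} is a bounded pair $P_\pm({\bf r},t)\ge0$, continuous in space and piecewise continuous in time, whose fluence $Q(t)=\int_0^tP\,dt'$ is continuous in $H^4$. The Appendix shows that every state and every pump give a unique global solution. A pump of finite duration therefore defines a smooth map of states, which commutes with $e^{i\phi}$.

The following three statements are proved in Secs.~\ref{sec:hom}--\ref{sec:tex}.

\medskip\noindent
\textbf{(A) Exact switching.} \emph{For every populated state $X_0$ and every target $X_1$, some pump of finite duration takes $X_0$ exactly to $X_1$.}

\medskip\noindent
\textbf{(B) Stable writing from an unknown state.} \emph{For every target $X_1$ there are pumps $P^{(M)}$ of finite duration, indexed by all large integers $M$ and bounded by a common constant, whose maps $\Phi_M$ have two properties. First,}
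\begin{equation}
d(\Phi_MX,X_1)\le M^{-1}d(X,X_1)\label{contract}
\end{equation}
\emph{whenever $d(X,X_1)$ is smaller than some $r_M>0$. Second, for every populated $X_0$ there is a number $M(X_0)$ such that $j$ repetitions of the pump give}
\begin{equation}
d(\Phi_M^{\,j}X_0,X_1)\le M^{-j}\qquad\text{for all }j\ge1,\ M\ge M(X_0).\label{global}
\end{equation}

\medskip\noindent
\textbf{(C) Peak power.} \emph{Let $P_{\max}>P_{th}$. If the target has $n_\pm=n_{th}$ and sufficiently small $\|\psi\|$, the pumps in} (A) \emph{and} (B) \emph{can be kept below $P_{\max}$.}

\medskip
The normalized Stokes vector does not change when $\psi$ is multiplied by a constant. Statement (C) therefore covers the spin texture of every nonzero field in $H^4$.

\section{Homogeneous Steady States}\label{sec:hom}

\subsection{Polarizations available to a cw pump}

We first identify the limits of steady-state control, treating the polarization as given, as in Ref.~\cite{Kominis17}. Since $J\ne0$, both components of a populated homogeneous steady state are nonzero. Put $\rho_\pm=|\psi_\pm|^2$ and $z=\psi_-/\psi_+$. Equality of the two frequencies in Eq.~(\ref{gp}) requires
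\[
(u_a-u_b)(\rho_+-\rho_-)+\kappa(n_+-n_-)+J(z-z^{-1})=0.
\]
The normalized Stokes components are $s_x+is_y=2z/(1+|z|^2)$ and $s_z=(1-|z|^2)/(1+|z|^2)$. Eliminating $n_+-n_-$ between the real and imaginary parts gives
\begin{equation}
(u_a-u_b)(\rho_++\rho_-)\,s_z(1-s_z^2)=2J(s_xs_z+\alpha s_y),\qquad \alpha=2g_R/R.
\end{equation}
On the equator only $s_x=\pm1$ is possible. Elsewhere one needs $s_z(s_xs_z+\alpha s_y)>0$. A rotation by $\pi$ about the $s_z$ axis reverses this sign, so the condition selects half of the sphere by area. The other half contains no homogeneous steady state for any cw pump.

\subsection{Relaxation to the anti-bonding state}\label{sec:relax}

Fix $0<\eta<1$ and set
\[
n_g=(1+\eta)n_{th},\qquad P_*=\gamma_Rn_g,\qquad \rho_*=\eta\gamma_R/R.
\]
Let $\chi_0=(1,-1)$ and $\chi_1=(1,1)$ be the anti-bonding and bonding spinors. The uniform pump $P_\pm=P_*$ sustains the state $X_*=(\sqrt{\rho_*}\chi_0,n_{th})$, with frequency $\mu=(u_a+u_b)\rho_*+g_Rn_{th}-J$. This state will connect the erasing and writing stages.

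The set $\mathcal U$ of uniform states with $\psi=c\chi_0$ and $n_+=n_-=n$ is invariant. On it, $\rho=|c|^2$ and $n$ obey
\begin{equation}
\dot\rho=R(n-n_{th})\rho,\qquad \dot n=P_*-(\gamma_R+R\rho)n.\label{rate}
\end{equation}
The Volterra function $\mathcal V=\rho-\rho_*\ln\rho+n-n_{th}\ln n$, used for the same equations in epidemiology \cite{Korobeinikov02}, has compact sublevel sets in the quadrant $\rho,n>0$ and satisfies
\[
\dot{\mathcal V}=-P_*\frac{(n-n_{th})^2}{n\,n_{th}}.
\]
By LaSalle's principle, $(\rho_*,n_{th})$ attracts the whole quadrant. The Jacobian there has trace $-P_*/n_{th}<0$ and determinant $R^2\rho_*n_{th}>0$. Hence, uniformly on compact subsets of the quadrant, the flow tends to this point and its derivative with respect to the initial data tends to zero. We make no assumption about modulational stability of $X_*$.

\subsection{Weakly modulated pump}\label{sec:local}

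Any positive reservoir history $n({\bf r},t)$ can be produced by solving Eq.~(\ref{gp}) with that history and setting
\begin{equation}
P_\sigma=\partial_tn_\sigma+(\gamma_R+R|\psi_\sigma|^2)n_\sigma,\label{inverse}
\end{equation}
provided the result is non-negative. We use this to join any two states near $X_*$.

Choose $\tau>0$ with $e^{-i\mu\tau}=1$. On $[0,\tau]$, take $n$ to be the linear interpolation between the initial and final reservoirs plus a real correction $a=(a_+,a_-)$. The correction belongs to $C([0,\tau];H^4)\cap C^1([0,\tau];H^2)$ and vanishes at both ends. We need the derivative of $\psi(\tau)$ with respect to $a$ at $X_*$ to have a bounded right inverse.

Write $\psi_\pm=\pm\sqrt{\rho_*}e^{-i\mu t}(1+v_\pm)$ and linearize. Expand $v_+\pm v_-$ and $a_+\pm a_-$ in real Fourier modes. For each mode, the vector $\xi$ of real and imaginary parts obeys
\[
\dot\xi=\mathsf A\xi+b\,a,\qquad
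\mathsf A=\begin{pmatrix}0&\Omega\\-\Omega-W&0\end{pmatrix},\qquad
b=\begin{pmatrix}R/2\\-g_R\end{pmatrix}.
\]
For the sum, $\Omega=k^2/2$ and $W=2\rho_*(u_a+u_b)$. For the difference, $\Omega=k^2/2+2J$ and $W=2\rho_*(u_a-u_b)$. In all cases, including $k=0$,
\[
\det(b,\mathsf Ab)=-(\Omega+W)R^2/4-\Omega g_R^2<0.
\]
With $b(t)=e^{\mathsf A(\tau-t)}b$, the matrix $\Gamma=\int_0^\tau t(\tau-t)\,b(t)b(t)^Tdt$ is therefore positive definite. As $k\to\infty$, $e^{\mathsf At}$ differs by $O(1/\Omega)$ from a rotation at frequency $\sqrt{\Omega(\Omega+W)}$, and $\Gamma$ tends to $|b|^2\tau^3/12$ times the identity. Thus $b(t)$ and $\Gamma^{-1}$ are bounded uniformly in $k$. The control
\[
a(t)=t(\tau-t)\,b(t)^T\Gamma^{-1}\xi_1
\]
takes $\xi=0$ to $\xi_1$, with $|a|\le C|\xi_1|$ and $|\dot a|\le C(1+k^2)|\xi_1|$. Summing over the modes gives the right inverse.

The implicit function theorem now solves the nonlinear problem, with $a\to0$ as the two states approach $X_*$. In this limit the pump (\ref{inverse}) tends uniformly to $P_*$, because the $H^2$ norm bounds the maximum norm, and its fluence tends to $P_*t$ in $H^4$. Consequently, \emph{there is $r_*>0$ such that any two states within $r_*$ of $X_*$ are joined exactly by a pump with $P\le(1+2\eta)P_{th}$.} The solution depends smoothly on the data and the fluence, so for small $r_*$ the maps of all these pumps have a common Lipschitz constant on that ball.

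\section{Inhomogeneous spin-erasing dynamics}\label{sec:erase}

\subsection{Evolution at low density}\label{sec:low}

To bring an unknown state close to $X_*$, we use pumps of the form $P=(\partial_t+\gamma_R)(\bar n+a)$. Here $\bar n(t)$ is uniform and independent of spin, and $a({\bf r},t)$ is a small modulation. Define
\[
m=n-\bar n-a,\qquad \psi=\beta\varphi,\qquad \varphi=e^{-iH_0t}\Psi,
\]
where $\dot\beta=-(i\kappa\bar n+\gamma_c/2)\beta$ and $\beta(0)=1$. The density scale $w=|\beta|^2$ obeys $\dot w=(R\bar n-\gamma_c)w$. Without approximation,
\begin{equation}
\begin{aligned}
\partial_t\Psi&=-ie^{iH_0t}\left[\kappa a+\kappa m+wK(\varphi)\right]\varphi,\\
\partial_tm_\sigma&=-\gamma_Rm_\sigma-Rw|\varphi_\sigma|^2(\bar n+a_\sigma+m_\sigma).
\end{aligned}\label{int}
\end{equation}
These equations are polynomial in the real fields $\mathrm{Re}\,\Psi$, $\mathrm{Im}\,\Psi$, and $m$. We may let those fields take complex values, and we call such data \emph{complexified}. The solution is holomorphic in complexified data for as long as it exists. Norm bounds on a complexified ball then give bounds on derivatives, by Cauchy's estimates.

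\emph{Dark interval.} Let $P=\bar n=a=0$, and put $\gamma=\min(\gamma_c/2,\gamma_R)$. The Appendix shows that $y=\|X(t)\|$ tends to zero for every state. Equations (\ref{gp}) and (\ref{res}) also give $\dot y\le[-\gamma+C(y+y^2)]y$, even for complexified data. Once $y$ is below a fixed number $y_0$, it therefore decays at least as $e^{-\gamma t/2}$. The bracket in Eq.~(\ref{int}), which equals $\kappa n+K(\psi)$, is then integrable in time. Gronwall's inequality, used in both directions, gives
\begin{equation}
(\Psi,m)\to(\Psi_\infty,0),\qquad \Psi_\infty\ne0\ \text{ if }\ \psi(0)\ne0.\label{scatter}
\end{equation}
For fixed $M$, the convergence is uniform and $\Psi_\infty$ is bounded on the set of data with $\|X(M)\|<y_0$.

\emph{Regrowth.} Let $a=0$ and let $\bar n$ be constant. We need a bound that does not depend on the length of the interval. Given $A$, consider complexified data with $\|\Psi\|+\|m\|\le2A$ at time $t_0$, and an interval on which $\int w\,dt\le w_A$. As long as $\|\Psi\|+\|m\|\le Y$, Eq.~(\ref{int}) yields
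\[
\|m(t)\|+\gamma_R\!\int_{t_0}^t\!\|m\|\,dt'\le2A+CY^2(1+Y)w_A,\qquad
\left|\frac{d}{dt}\|\Psi\|\right|\le C(\|m\|+Y^2w)\|\Psi\|.
\]
Set $c_A=1+C(2A+1)/\gamma_R$ and $Y=2Ae^{c_A}+2A+2$. Choose $w_A$ so that $CY^2(1+Y)w_A\le1$. Then $\|m\|\le2A+1$ and
\begin{equation}
e^{-c_A}\|\Psi(t_0)\|\le\|\Psi(t)\|\le e^{c_A}\|\Psi(t_0)\|,\label{growth}
\end{equation}
so the value $Y$ is never reached. By Cauchy's estimates, the solution map and its first two derivatives are bounded on the ball of radius $A$, independently of the interval. The same proof applies in either time direction when the reservoir is prescribed and $m\equiv0$.

\subsection{Filtering by moving pump gratings}\label{sec:filter}

For $w=m=0$, Eq.~(\ref{int}) becomes
\begin{equation}
\partial_t\Psi=-i\kappa\,e^{iH_0t}a\,e^{-iH_0t}\Psi.\label{lin}
\end{equation}
Call a bounded operator on $H^4$ \emph{realizable} if the following holds. For every $\varepsilon>0$ there is a duration such that, on any interval of that duration, some smooth real $a$ supported inside the interval, with $\|a\|+\|\partial_ta\|\le\varepsilon$, has a propagator within $\varepsilon$ of the operator in operator norm. Products of realizable operators are realizable.

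Expand $\Psi=\sum\Psi_{jl\nu}\,e^{i(jk_xx+lk_yy)}\chi_\nu$, with $k_{x,y}=2\pi/L_{x,y}$. Fix $j\neq0$ and $c\in\mathbb C$, put $q=jk_x$, and apply the grating
\[
a_+=a_-=\frac{f(t-t_0)}{N}\left[c\,e^{i(qx-q^2t/2)}+\text{c.c.}\right].
\]
Moving gratings can be made with two detuned non-resonant beams \cite{Redondo24}. We take $f$ smooth and compactly supported, with $\sum_{h\in\mathbb Z} f(t+h\tau_0)=1/\tau_0$ and $\tau_0=2\pi/k_x^2$. For any $t_0$, integration against $f(t-t_0)$ then returns the mean of a $\tau_0$-periodic function.

In Eq.~(\ref{lin}), the exponential in this grating sends momentum $p$ to $p+q$ with the factor $e^{ipqt}$. This factor has period $\tau_0$, and its mean vanishes unless $p=0$. The Dyson series for one pulse is therefore $1+B/N+O(N^{-2})$ in operator norm, uniformly in $t_0$, with
\[
B=-i\kappa\left(c\,|j\rangle\langle0|+c^*|0\rangle\langle j|\right).
\]
The operator $B$ acts on the first index only. A train of $N$ such pulses gives $e^B+O(1/N)$, so $e^B$ is realizable.

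On the pair of levels $\{0,j\}$, the available generators are the real combinations of the Pauli matrices $i\kappa\sigma_x$ and $i\kappa\sigma_y$. Their commutators give $i\kappa^2\sigma_z$, then $i\kappa^3\sigma_{x,y}$, and then $i\kappa^4\sigma_z$. Since
\[
\mathrm{Im}\,\kappa^2=g_RR\ne0,
\]
these six matrices span $\mathfrak{sl}(2,\mathbb C)$ over the reals. One-parameter subgroups generate a connected Lie group when their generators generate its Lie algebra \cite{Jurdjevic72}. Thus every element of $SL(2,\mathbb C)$ on this pair, extended by the identity on the other levels, is realizable. The fixed mixture of gain and blueshift supplies the whole group.

Gratings along $y$ do the same for the index $l$. For the spin index we use the uniform modulation $a_\pm=\pm N^{-1}f(t-t_0)(ce^{-2iJt}+\text{c.c.})$, now with $\tau_0=\pi/(2J)$. It gives the same $B$ on the pair $\nu=0,1$, because $e^{iH_0t}\sigma_ze^{-iH_0t}=e^{2iJt}|1\rangle\langle0|+\text{H.c.}$

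Next we build a filter that detects every nonzero field. Assign distinct powers of four $p_j$ to the integers $j\ne0$, put $p_0=0$, and define
\begin{equation}
\ell_M(\Psi)=\sum_{|j|,|l|\le M}\ \sum_{\nu=0,1}M^{-(\nu+2p_j+4p_l)}\,\Psi_{jl\nu}.
\end{equation}
The exponents are distinct non-negative integers, as their binary expansions show, and the coefficients $\Psi_{jl\nu}$ are bounded. Let $r$ be the smallest exponent whose coefficient is nonzero. Then $M^r\ell_M(\Psi)$ tends to that coefficient as $M\to\infty$. Hence
\begin{equation}
\Psi\ne0\quad\Longrightarrow\quad|\ell_M(\Psi)|>M^{-M}\ \text{ for all large }M.\label{detect}
\end{equation}

On the first index, apply the shears $1+M^{-2p_j}|0\rangle\langle j|$ for $0<|j|\le M$, followed by $\mathrm{diag}(\Lambda,\Lambda^{-1})$ on the levels $\{0,1\}$. Divided by $\Lambda$, the product tends in norm to $|0\rangle\sum_{|j|\le M}M^{-2p_j}\langle j|$ as $\Lambda\to\infty$. Repeat this on $l$ with coefficients $M^{-4p_l}$, and on $\nu$ with coefficient $M^{-1}$. We obtain an operator $F_\Lambda$ with
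\begin{equation}
\Lambda^{-3}F_\Lambda\to\chi_0\,\ell_M\quad\text{in operator norm}.\label{filter}
\end{equation}
Both $F_\Lambda$ and $F_\Lambda^{-1}$ are finite products of the above $SL(2,\mathbb C)$ elements, so both are realizable.

\subsection{Erasing the initial state}\label{sec:reset}

Let $\mathcal K_M$ be the set of states whose dark evolution satisfies $\|X(M)\|<y_0$ and $|\ell_M(\Psi_\infty)|>M^{-M}$. This set is open in the space of states. By Eqs.~(\ref{scatter}) and (\ref{detect}), every populated state belongs to $\mathcal K_M$ for all large $M$.

Fix a target $X_1$ and an $M$ with $X_1\in\mathcal K_M$. Choose a ball $\mathcal B\subset\mathcal K_M$ of radius $r_M$ about $X_1$, so small that $\|X(M)\|<y_0$ also holds on the complexified ball $\mathcal B'$ of radius $2r_M$. We show that, \emph{for every $\delta>0$, some pump with $P\le(1+2\eta)P_{th}$ has a map $\mathcal E$ satisfying}
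\begin{equation}
d(\mathcal EX,X_*)\le\delta\ \text{ on }\mathcal K_M,\qquad
d(\mathcal EX,\mathcal EX_1)\le\delta\|X-X_1\|\ \text{ on }\mathcal B.\label{reset}
\end{equation}

The pump has four stages.
\begin{enumerate}
\item[(i)] Keep $P=0$ for a time $t_1$.
\item[(ii)] Raise $\bar n$ from $0$ to $n_g$ at the rate $\eta P_{th}$. Then apply a modulation approximating $F_\Lambda$, with $|(\partial_t+\gamma_R)a|\le\eta P_{th}$. At the end, relabel $\Psi\to\Lambda^{-3}\Psi$ and $\beta\to\Lambda^3\beta$, which leaves $\psi$ unchanged.
\item[(iii)] Keep $P=P_*$ until $w$ has grown to a value $w_*$.
\item[(iv)] Keep $P=P_*$ for a further time $t_2$.
\end{enumerate}
The parameters must be chosen in the order $w_*$, $t_2$, filter, $t_1$.

The ideal value of $(\Psi,m)$ after stage (ii) is $I(X)=(\ell_M(\Psi_\infty)\chi_0,0)$. It is bounded on $\mathcal K_M\cup\mathcal B'$, say by $A-1$, so its derivative is bounded on $\mathcal B$. Choose $w_*=\eta\gamma_cw_A$. In stage (iii) we have $\dot w=\eta\gamma_cw$, and hence $\int w\,dt\le w_A$. Let $G$ map $(\Psi,m)$ at the start of this stage to the physical state at its end. By Sec.~\ref{sec:low}, $G$ and its first two derivatives are bounded on the ball of radius $A$, independently of the filter and of $t_1$.

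For $X\in\mathcal K_M$, the state $G(I(X))$ lies in $\mathcal U$. By Eq.~(\ref{growth}) and $|\ell_M|>M^{-M}$, its density lies between two positive constants. The same holds for its reservoir, which starts at $n_g$ and obeys Eq.~(\ref{rate}) with bounded $\rho$. These states thus belong to a compact subset $\mathcal C\subset\mathcal U$ with $\rho,n>0$, which is independent of the filter and of $t_1$.

Let $S$ be the map of stage (iv). By Sec.~\ref{sec:relax}, we can now fix $t_2$ so that the ideal map $\mathcal E_0=S\circ G\circ I$ satisfies both inequalities (\ref{reset}) with $\delta/2$. With $t_2$ fixed, $S$ has bounded first and second derivatives in a uniform neighbourhood of $\mathcal C$.

Let $\tilde I(X)$ be the true value of $(\Psi,m)$ after stage (ii), and let $0<\varepsilon<1$. Using Eq.~(\ref{filter}), choose $\Lambda$ and the modulation so that the rescaled linear evolution of $\Psi_\infty$ is within $\varepsilon/2$ of $I(X)$. This fixes the duration of stage (ii). Now let $t_1\to\infty$. The data entering the stage tend uniformly to $(\Psi_\infty,0)$, and $w\to0$ throughout the stage. Gronwall's inequality on this fixed duration shows that the solution of Eq.~(\ref{int}) tends uniformly to that of Eq.~(\ref{lin}), with $m\to0$. For large $t_1$ we therefore have $w<w_*$ after the relabelling, and
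\[
\|\tilde I-I\|\le\varepsilon\quad\text{on }\mathcal K_M\cup\mathcal B'.
\]
Cauchy's estimate bounds the derivative of $\tilde I-I$ on $\mathcal B$ by $C\varepsilon$.

The true map is $\mathcal E=S\circ G\circ\tilde I$. By the chain rule, $\Delta=\mathcal E-\mathcal E_0$ is bounded by $C'\varepsilon$ on $\mathcal K_M$ and has Lipschitz constant at most $C'\varepsilon$ on $\mathcal B$, where $C'$ does not depend on $\varepsilon$. For small $\varepsilon$ this proves the first inequality (\ref{reset}).

For the second, let $\phi$ be the phase difference between the uniform states $\mathcal E_0X$ and $\mathcal E_0X_1$. Their densities are bounded below, so $|\phi|\le C''\|X-X_1\|$ with $C''$ independent of $\varepsilon$. Then
\[
\|\mathcal EX-e^{i\phi}\mathcal EX_1\|\le d(\mathcal E_0X,\mathcal E_0X_1)+\|\Delta(X)-\Delta(X_1)\|+|\phi|\,\|\Delta(X_1)\|.
\]
The right side is at most $[\delta/2+C'(1+C'')\varepsilon]\|X-X_1\|$. Taking $\varepsilon$ small completes the proof of Eq.~(\ref{reset}).

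\section{Excitation of arbitrary spin textures}\label{sec:tex}

\subsection{Writing the target}

We next show that \emph{every target $X_1$ is reached exactly from some state $X'$ with $d(X',X_*)<r_*/2$}. We prescribe the reservoir history, solve Eq.~(\ref{gp}) backwards from $X_1$, and recover the pump from Eq.~(\ref{inverse}). All ramps below are linear in time. Ramps and modulations are chosen so that $n\le(1+2\eta)n_{th}$ outside stage (a), and
\begin{equation}
|\partial_tn_\sigma|\le\min(\gamma_Rn_\sigma,\ \eta P_{th}).\label{slow}
\end{equation}
This is possible because the target reservoir has a positive minimum, and it guarantees $P\ge0$.

Reading backwards in time, the history is as follows.
\begin{enumerate}
\item[(a)] Ramp from the target reservoir to $n_g$.
\item[(b)] Keep $n=n_g$ for a time $t_1'$.
\item[(c)] Add a modulation whose forward propagator approximates $F_\Lambda^{-1}$, then ramp to $n_{th}/2$.
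\item[(d)] Keep $n=n_{th}/2$ until $w$ reaches a value $w_*'$.
\item[(e)] Keep $n=n_{th}/2$ for a further time $t_2'$, then ramp to $n_{th}$.
\end{enumerate}
From stage (b) on, we use the variables of Sec.~\ref{sec:low} with $m\equiv0$, taking $t=0$ at the boundary between (a) and (b).

In stage (b), net gain acts as loss in the backward direction. By the Appendix, $\psi$ decays exponentially. As in Eq.~(\ref{scatter}), $\Psi$ tends to a nonzero limit $\Psi_{-\infty}$. By Eq.~(\ref{detect}) we can choose the index $M'$ of the filter so that $\lambda=\ell_{M'}(\Psi_{-\infty})\ne0$.

Consider the uniform solution that enters stage (d) with $\Psi=\lambda\chi_0$. Its density $w|\lambda|^2$ increases monotonically backwards through (d) and (e). Take $A=\|\lambda\chi_0\|+1$. Choose $w_*'$ so small that $\int w\,dt\le w_A$ in stage (d), and that all solutions starting in the ball of radius $A$ have densities below $\rho_*$ there. Decreasing $w_*'$ if necessary, choose $t_2'>0$ so that the uniform solution ends stage (e) with density exactly $\rho_*$. It then ends at $X_*$, up to phase.

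Inversion of bounded operators is continuous, so the backward propagator of the modulation approximates $F_\Lambda$. As in Sec.~\ref{sec:reset}, we choose the filter and then a large $t_1'$. After the relabelling by $\Lambda^3$, the true $\Psi$ enters stage (d) with $w<w_*'$ and within any prescribed $\varepsilon$ of $\lambda\chi_0$. Stage (d) increases this error by a bounded factor, by Sec.~\ref{sec:low}, and stage (e) has fixed duration. For small $\varepsilon$ the backward solution therefore ends at a state $X'$ with $d(X',X_*)<r_*/2$. By uniqueness, the pump (\ref{inverse}) takes $X'$ forward to $X_1$. We denote its map by $\mathcal W$.

\subsection{Exact switching and stable cycles}

To prove (A), choose $M$ with $X_0,X_1\in\mathcal K_M$ and apply $\mathcal E$ with $\delta<r_*/2$. Both $\mathcal EX_0$ and $X'$ lie within $r_*/2$ of the circle $\{e^{i\phi}X_*\}$. The result of Sec.~\ref{sec:local} holds with the same radius at each point of this circle. Finitely many local steps therefore join $\mathcal EX_0$ to $X'$, and $\mathcal W$ completes the transfer.

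To prove (B), fix $\mathcal W$ once. The statement ignores the global phase, so we may rotate $X_1$ and $X'$ together until $\|X'-X_*\|<r_*/2$. For each $M$ with $X_1\in\mathcal K_M$, take $\mathcal E$ from Eq.~(\ref{reset}). Section~\ref{sec:local} supplies a pump, with map $\mathcal L$, that takes a suitable phase rotation of $\mathcal EX_1$ exactly to $X'$. Set
\[
\Phi_M=\mathcal W\circ\mathcal L\circ\mathcal E.
\]
This map fixes $X_1$ up to phase. The maps $\mathcal L$ have a common Lipschitz constant, and $\mathcal W$ is Lipschitz near $X'$. Hence there is a constant $C_1$, independent of $\delta$, such that for small $\delta$ and all $X\in\mathcal K_M$,
\[
d(\Phi_MX,X_1)\le C_1\,d(\mathcal EX,\mathcal EX_1).
\]
By Eq.~(\ref{reset}), the right side is at most $2C_1\delta$ on $\mathcal K_M$. It is at most $C_1\delta\,d(X,X_1)$ when $d(X,X_1)<r_M$. Choosing $2C_1\delta<\min(r_M,1/M)$ proves Eq.~(\ref{contract}). It also proves Eq.~(\ref{global}) for all $X_0\in\mathcal K_M$, and every populated state lies in $\mathcal K_M$ for all large $M$. The pumps of $\mathcal E$ and $\mathcal L$ never exceed $(1+2\eta)P_{th}$, and the pump of $\mathcal W$ does not depend on $M$. This gives the common bound.

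To prove (C), it remains to bound the pump of $\mathcal W$. Let the target have $n=n_{th}$, so that stage (a) can be given a fixed duration. For sufficiently small $\|\psi\|$, the densities stay below $\rho_*$ in (a), by continuity, and in (b), where a small norm only decreases backwards. They are below $\rho_*$ in (c) for large $t_1'$ and in (d) by the choice of $w_*'$. In (e) they are below $2\rho_*$ for small $\varepsilon$. Equations (\ref{inverse}) and (\ref{slow}) then give
\[
P\le\left[\eta+(1+2\eta)^2\right]P_{th}.
\]
Since $\eta$ can be arbitrarily small, (C) follows.

Three consequences bear directly on switching. First, for any random initial state that is populated with probability one, the probability of lying in $\mathcal K_M$, and so of satisfying Eq.~(\ref{global}), tends to one as $M\to\infty$. Second, suppose that the target is an asymptotically stable steady state of a cw pump. One cycle with large $M$, followed by that cw pump, then selects it permanently, whatever other attractors exist. Third, if the initial and target states are uniform, the construction can be restricted to uniform fields and pumps. Only the spin filter is then needed. Modulating the pump power and ellipticity thus reaches the whole Poincar\'e sphere, and the same holds for the equivalent double-well model.

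\subsection{Limits of incoherent control}

The conditions on the states in (A) cannot be dropped. Equation (\ref{gp}) neither creates a field from $\psi\equiv0$ nor extinguishes one in finite time, and Eq.~(\ref{res}) keeps a positive reservoir positive. The coupling $J$ is also necessary, since an empty spin component stays empty when $J=0$.

The threshold in (C) is sharp. If $P\le P_{th}$ and initially $n\le n_{th}$, then $n\le n_{th}$ at all times and the polariton number cannot increase. No target is then reached from a state with fewer polaritons.

Finally, the number $M(X_0)$ in (B) cannot be made independent of $X_0$, by this or any other protocol. Fix a pump, an initial reservoir, and a time $t$. Start from the uniform spinors $\zeta$ on the unit sphere $S^3\subset\mathbb C^2$, and let $O(\zeta)$ be the overlap of $\psi(t)$ with the target wave function. This function is continuous, and $O(e^{i\phi}\zeta)=e^{i\phi}O(\zeta)$. If it had no zero, its phase would wind once along the loop $\phi\mapsto e^{i\phi}\zeta$. That is impossible, because the loop is contractible in $S^3$. At every time, therefore, some initial polarization gives a field orthogonal to the target.

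Now suppose that a periodic pump obeying Eq.~(\ref{contract}) attracted all of $S^3$. By compactness, it would bring the whole sphere close to the target after a common number of cycles, and all overlaps would be nonzero. This contradicts the preceding paragraph.

\section{Conclusions}

We have shown that spin-polarized incoherent pumping gives complete control of the condensate in the model of Ref.~\cite{Li15}. Switching between particular phase-locked states extends to exact conversion between arbitrary nonzero spinor fields. Each field can also be placed on an exponentially stable cycle, using a pump that depends only on the target and on an accuracy index.

These are existence results for the deterministic mean-field equations in a periodic cell. The target is restored once per period, and the condensate is erased and rewritten in between. We have not bounded the duration of the protocol or the spatial resolution that it requires. The low-density stages would be affected by spontaneous scattering, which the model omits, as it omits TE-TM splitting and spin relaxation in the reservoir. Finding the fastest protocol at a given noise level and optical resolution remains open.

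\appendix
\section*{Appendix: Global existence and decay}

Global existence for the scalar one-dimensional model was proved in Ref.~\cite{Antonelli19}, using an energy supplemented by a gradient term for the reservoir. We use a related functional here, together with the logarithmic inequality of Ref.~\cite{Brezis80}.

In the variables $\psi$ and $\tilde n=n-Q$, Eqs.~(\ref{gp}) and (\ref{res}) have polynomial nonlinearities in the algebra $H^4$. Picard iteration gives a unique local solution, analytic in the data and in $Q$. It continues for as long as $y=\|\psi\|+\|\tilde n\|$ stays bounded. Equation (\ref{res}) gives $0\le n\le n(0)+Q$, and $n\le e^{-\gamma_Rt}n(0)$ when $P=0$.

With $\rho_\sigma=|\psi_\sigma|^2$, define
\[
E=\int\left[\psi^\dagger(H_0+J+1)\psi+\tfrac{u_a}{2}(\rho_+^2+\rho_-^2)+u_b\rho_+\rho_-\right]d{\bf r},
\]
\[
Z=\sum_\sigma\int|\nabla\tilde n_\sigma|^2d{\bf r},\qquad
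D=\sum_\sigma\int\rho_\sigma|\nabla\tilde n_\sigma|^2d{\bf r},\qquad
\vartheta=\|n\|_\infty+\|\nabla Q\|_\infty.
\]
Since $u_a>|u_b|$, $E$ bounds both $\|\psi\|_{H^1}^2$ and $\int|\psi|^4d{\bf r}$. The terms $H_0+K$ conserve $E$. The loss and reservoir terms give
\[
\dot E\le-\gamma_cE+C\vartheta E+C\sqrt{DE}.
\]
Taking the gradient of Eq.~(\ref{res}) gives $\partial_t\nabla\tilde n_\sigma=-(\gamma_R+R\rho_\sigma)\nabla n_\sigma-Rn_\sigma\nabla\rho_\sigma$. Hence
\[
\dot Z\le-2\gamma_RZ-2RD+C\vartheta\sqrt{DE}+C\|Q\|\sqrt Z
\le-\gamma_RZ-RD+C\vartheta^2E+C\|Q\|^2.
\]
Choose a constant $C_0$ so large that $C\sqrt{DE}\le\gamma_cE/2+C_0RD$. Then $\mathcal F=E+C_0Z$ obeys
\begin{equation}
\dot{\mathcal F}\le\left[-\gamma+C(\vartheta+\vartheta^2)\right]\mathcal F+C\|Q\|^2.\label{H1}
\end{equation}
Thus $\|\psi\|_{H^1}$ is bounded on finite intervals. For $P=0$, $\vartheta$ decays exponentially and $\|\psi\|_{H^1}^2\le Ce^{-\gamma t}$.

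Let $h=\|\psi\|_\infty+\|n\|_\infty$. The product estimate $\|fg\|\le C(\|f\|_\infty\|g\|+\|g\|_\infty\|f\|)$ gives
\begin{equation}
\dot y\le-\gamma y+C(h+h^2)(y+\|Q\|)+\gamma_R\|Q\|.\label{H4}
\end{equation}
For any $v>0$ with $v\ge\|\psi\|_{H^1}$, splitting the Fourier series at $|k|=e+y/v$ gives the two-dimensional inequality \cite{Brezis80}
\[
\|\psi\|_\infty^2\le Cv^2\ln(e+y/v).
\]
On finite intervals, Eq.~(\ref{H4}) becomes $\dot y\le C(e+y)\ln(e+y)$, which proves global existence.

For $P=0$, take $v=Ce^{-\gamma t/2}$ and put $\Xi=\ln(e+e^{\gamma t}y)$. Then $h+h^2\le Ce^{-\gamma t/2}\Xi$, and Eq.~(\ref{H4}) gives $\dot\Xi\le Ce^{-\gamma t/2}\Xi$. Hence $\Xi$ is bounded and $y\le Ce^{-\gamma t}$.

If $n$ is prescribed and continuous in $H^4$, then $|\dot E|\le C(1+\|n\|)E$. The same logarithmic argument solves Eq.~(\ref{gp}) globally in both time directions. For $n=n_g$ and backward time, $E$ decays at least at the rate $\eta\gamma_c$, and $y=\|\psi\|$ obeys $\dot y\le-\eta\gamma_cy/2+C\|\psi\|_\infty^2y$. The preceding paragraph, with $\gamma$ replaced by $\eta\gamma_c/2$, then gives the exponential backward decay used in Sec.~\ref{sec:tex}.

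\end{document}
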